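\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pd}{\pi_{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Consensus times for co-evolutionary voter models\\ on dense dynamic random graphs}
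\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a voter model with finitely many opinions on $n$ vertices, in which each edge is resampled with a probability $K_{ab}>0$ that depends on the opinions $a,b$ at its ends. We show that the worst-case expected consensus time is exponential in $n$ if and only if $K_{ab}>\max\{K_{aa},K_{bb}\}$ for some pair of opinions. For Lebesgue-almost every other $K$ it is of order $\log n$. For two opinions we find the order for every $K$: it is $\log n$, $\sqrt n$, $n$ or $\e^{\Theta(n)}$. In particular, polarisation caused by a preference for agreeing edges lasts at most a logarithmic time. For every $K$, the opinion densities in the graphon limit converge to an equilibrium as time tends to infinity. These results cover the second model of Baldassarri, Braunsteins, den Hollander and Mandjes, and the nonlinear and Potts versions that they left open. We also prove the diffusion limit that they conjectured. The main tool is a free energy that decreases whatever the relative speed of opinions and edges.
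\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

In a \emph{co-evolutionary} voter model, individuals copy their neighbours while the network adapts to their opinions. The basic question is whether this feedback can keep several opinions alive for a long time.

Baldassarri, Braunsteins, den Hollander and Mandjes \cite{BBHM} studied this question on dense graphs. In their second model, vertices copy a uniformly chosen neighbour at rate $\beta$ and edges are resampled at rate $1$. A resampled edge is active with probability $\pi_+$ or $\pi_-$ if its ends agree on $+$ or $-$, and with probability $\pd=\frac12(\pi_++\pi_-)$ if they disagree. They obtained a functional law of large numbers in the space of graphons, and described the long-time behaviour through the stationary solutions of the limiting equations. Their method needs this particular value of $\pd$. They left open the nonlinear model $\pd=[\frac12(\pi_++\pi_-)]^q$, whose simulations show \emph{polarisation} \cite[Section 3.5]{BBHM}, and the model with more than two opinions \cite[Section 5]{BBHM}. For $\pi_+=\pi_-$ they conjectured a diffusion limit on time scale $n$ \cite[Remark 3.5]{BBHM}.

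On bounded time intervals much is known. Bayraktar and Wu \cite{BW} proved propagation of chaos, with a path-dependent limit, for co-evolving systems whose vertex rates are linear in the empirical measure of the neighbourhood. The method of \cite{BBHM} was extended to epidemics in \cite{BBHM2}. Athreya, den Hollander and R\"ollin \cite{AHR} obtained a graphon-valued diffusion for a voter model in which vertices update of order $n$ times faster than edges. Rigorous long-time results exist for other mechanisms, namely rewiring of disagreeing edges \cite{BS}, their permanent deletion \cite{EHS}, and rewiring that ignores opinions \cite{ABHHQ}. When edges are much faster than vertices, adaptive models have been reduced to evolutionary games \cite{PTN,WW1}. Comparable speeds have been studied by pair approximation \cite{WW2}. We know of no earlier rigorous result on the consensus time for opinion-dependent resampling at comparable speeds.

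We allow any finite set of opinions, any symmetric matrix $K$ of positive connection probabilities, and any $\beta>0$. For two opinions, the worst-case expected consensus time is as follows (Theorem~\ref{thm:two}).
\begin{center}
\begin{tabular}{ll}
\hline
parameters & order\\ \hline
$\pd<\max\{\pi_+,\pi_-\}$ and $\pd\ne\min\{\pi_+,\pi_-\}$ & $\log n$\\
$\pi_+\neq\pi_-$ and $\pd\in\{\pi_+,\pi_-\}$ & $\sqrt n$\\
$\pd=\pi_+=\pi_-$ & $n$\\
$\pd>\max\{\pi_+,\pi_-\}$ & $\e^{\Theta(n)}$\\ \hline
\end{tabular}
\end{center}
Thus making disagreeing edges rare shortens the consensus time from $n$ to $\log n$. Long coexistence requires disagreeing edges to be \emph{favoured}. Theorem~\ref{thm:main} extends this criterion to any number of opinions.

\subsection{General strategy}

\noindent\underline{\emph{Step 1: Keep the whole history.}} For general $K$, the probability of an edge depends on the full opinion paths of its ends. We therefore build the mimicking process of \cite{BBHM} on path space. This step follows the coupling method of \cite{Sz,BW}.

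\smallskip\noindent\underline{\emph{Step 2: Find a free energy.}} Voter updates conserve, in mean, the total degree of each opinion class \cite{SES,SR}. Edge updates pull each degree towards a value determined by the current opinions. From these two facts we construct a decreasing functional. It is an analogue of the increase of mean fitness in population genetics \cite{HS,LA}, with the edge density as fitness.

\smallskip\noindent\underline{\emph{Step 3: Control the finite system.}} For finite $n$ the free energy keeps a negative drift until its dissipation is of order $1/n$. From there, noise either produces consensus or pushes the system past a saddle, in the spirit of \cite{Pe}, unless the system is caught in a local minimum.

\subsection{Key definitions}\label{sec:def}

Fix a finite set $S$ with $|S|\ge2$, a symmetric matrix $K\in(0,1]^{S\times S}$, and $\beta>0$. A \emph{state} consists of a simple graph $G_n$ on $[n]$, with adjacency matrix $(e_{ij})$, and opinions $x_i\in S$.
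\begin{itemize}
\item \emph{Vertex dynamics.} At rate $\beta$, vertex $i$ adopts the opinion of a uniformly chosen neighbour. An isolated vertex keeps its opinion.
\item \emph{Edge dynamics.} At rate $1$, the pair $ij$ draws a uniform mark in $[0,1]$. It becomes active if the mark is at most $K_{x_ix_j}$, and inactive otherwise.
\end{itemize}
Let $\tau_n$ be the first time at which all opinions agree, and let $T_n$ be the maximum of $\EE\tau_n$ over all initial states. In the \emph{standard initial condition}, the opinions are i.i.d.\ with law $\mu$, and $G_n(0)$ is an independent Erd\H os--R\'enyi graph with density $\rho_0\in(0,1]$. For $S=\{+,-\}$ we write $\pi_\pm=K_{\pm\pm}$ and $\pd=K_{+-}$.

Let $p^n(t)$ be the vector of opinion densities. For a probability vector $p$ on $S$, put
\[
k=k(p)=Kp,\qquad Q(p)=p\cdot Kp,\qquad V(p)=\sum_a p_a\,(k_a-Q(p))^2 .
\]
The set of \emph{equilibria} is $\cE=\{V=0\}$, and the set of \emph{levels} is $\cC=\{-\frac12Q(p):p\in\cE\}$.

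To treat the finite system and its limit together, we define a \emph{configuration} to be a probability space $(\Omega,\nu)$ with a symmetric kernel $W\colon\Omega^2\to[0,1]$ and an opinion map $x\colon\Omega\to S$. A state is the configuration with $\nu$ uniform on $[n]$ and $W=(e_{ij})$. We write $\av\cdot$ and $\aav\cdot$ for integrals against $\nu$ and $\nu\otimes\nu$, with a prime marking the second variable, and $\|\cdot\|$ for the $L^2(\nu)$-norm. Put
\[
d(\omega)=\int W(\omega,\omega')\,\nu(\dd\omega'),\qquad p_a=\av{\one_{x=a}},\qquad A_a=\av{d\,\one_{x=a}},\qquad I=\|d-k_x\|^2 .
\]
Let $\kappa=\min K_{ab}$ and $\delta=\kappa^2/50$. A configuration is \emph{good} if $\int W(\omega,\cdot)W(\omega',\cdot)\,\dd\nu\ge\delta$ for all $\omega,\omega'$, and \emph{bad} otherwise. A condition of this kind is also used in \cite{AHR}. A good configuration has $d\ge\delta$ and satisfies
\begin{equation}\label{eq:poincare}
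\aav{W(f-f')^2}\ge\tfrac12\delta\Var_\nu(f).
\end{equation}
To see this, integrate $(f-f')^2\le2(f-f'')^2+2(f'-f'')^2$ against $W(\omega,\omega'')W(\omega',\omega'')$.

The constants $c,C\in(0,\infty)$ may change from line to line. They depend on the parameters, but not on $n$ or on the configuration. We always take $n$ large enough.

\subsection{Outline}

Section~\ref{sec:limit} treats the dense limit and constructs the free energy. Section~\ref{sec:finite} contains the main theorems on the consensus time. Section~\ref{sec:neutral}, which does not rely on these two sections, treats constant $K$. Section~\ref{sec:concl} lists what remains open. Appendix~\ref{appA} states the results that we quote, and Appendix~\ref{appB} proves three auxiliary lemmas.

\section{The dense limit: free energy and equilibrium}\label{sec:limit}

Throughout this section we use the standard initial condition.

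\subsection{Preparations}

Let $\Omega$ be the space of c\`adl\`ag paths $[0,\infty)\to S$. For a law $\nu$ on $\Omega$, put
\[
W_t(\omega,\omega')=\e^{-t}\rho_0+\int_0^t\e^{-(t-s)}K_{\omega(s)\omega'(s)}\,\dd s,\qquad
\alpha^\nu_t(\omega;a)=\frac{\int W_t(\omega,\omega')\one_{\omega'(t)=a}\,\nu(\dd\omega')}{\int W_t(\omega,\omega')\,\nu(\dd\omega')} .
\]
Consider a process $X$ with $X(0)\sim\mu$ that, at rate $\beta$, redraws its value from $\alpha^\nu_t(X;\cdot)$. We call $\nu$ \emph{self-consistent} if $X$ has law $\nu$. In that case $(\Omega,\nu,W_t)$ with $x(\omega)=\omega(t)$ is the \emph{limit configuration} at time $t$, and we write $p(t)$ and $d_t$ for its densities and degrees. It is good for $t\ge1$, because then $W_t\ge\kappa(1-\e^{-1})$.

For any configuration with degrees bounded away from zero, and smooth $f$, define
\begin{equation}\label{eq:D}
\cD\av{f(x,d)}=\av{(k_x-d)\,\partial_df(x,d)}+\beta\,\aav{\tfrac Wd\,[f(x',d)-f(x,d)]} .
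\end{equation}
Extend $\cD$ by the chain rule to \emph{observables}, meaning smooth functions of finitely many such averages. Since $\partial_td_t(\omega)=k_{\omega(t)}(p(t))-d_t(\omega)$, the operator $\cD$ gives the time derivative of observables along the limit configurations.

By the symmetry of $W$, the second term in \eqref{eq:D} vanishes for $A_a$. Hence
\begin{equation}\label{eq:DA}
\cD A_a=p_ak_a-A_a .
\end{equation}
For the same reason, $\cD p_a=\beta\aav{W(\frac1d-\frac1r)(\one_{x'=a}-\one_{x=a})}$ for every constant $r>0$. Also $\cD p_a=\beta\aav{\frac Wd\one_{x'=a}}-\beta p_a$. If $d$ and $r$ are bounded away from zero, these identities give
\begin{equation}\label{eq:Dp}
|\cD p|\le C\|d-r\|,\qquad -\beta p_a\le\cD p_a\le Cp_a,
\end{equation}
and
\begin{equation}\label{eq:growth}
\cD\big(A_a+\tfrac r\beta p_a\big)=p_a\big[k_a-r+O(\|d-r\|)\big].
\end{equation}
The choice $r=Q(p)$ in \eqref{eq:Dp} yields $|\cD p|\le C\sqrt{I+V}$.

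\subsection{Main results: Theorems \ref{thm:lln}--\ref{thm:phase}}

The first theorem extends the law of large numbers of \cite{BBHM}, in the unlabelled cut metric $\delta_\square$, to all $K$.

\begin{theorem}\label{thm:lln}
There is a unique self-consistent law $\nu$. For every $T<\infty$,
\[
\sup_{t\le T}\Big(|p^n(t)-p(t)|+\delta_\square\big(h^{G_n(t)},W_t\big)\Big)\to0\quad\text{in probability},
\]
where $h^{G}$ is the empirical graphon of $G$ and $W_t$ is viewed as a graphon on $(\Omega,\nu)$. For fixed $t$ and continuous $f$, the averages $\av{f(x,d)}$ converge in probability as well.
\end{theorem}

The second theorem rules out persistent oscillations, although the graph reacts to the opinions with a delay.

\begin{theorem}\label{thm:conv}
For all $K,\beta,\mu,\rho_0$, the limit $p(\infty)=\lim_{t\to\infty}p(t)$ exists and lies in $\cE$, and $\|d_t-Q(p(\infty))\|\to0$. If $\mu$ has full support, then $p(\infty)$ is a Nash equilibrium of $K$, that is, $k_a(p(\infty))\le Q(p(\infty))$ for all $a\in S$. If $\mu\in\cE$, then $p(t)=\mu$ for all $t$.
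\end{theorem}

For two opinions we can say which equilibrium is selected. Put $g(u)=(\pi_+-\pd)u-(\pi_--\pd)(1-u)$, so that $k_+-k_-=g(p_+)$.

\begin{theorem}\label{thm:phase}
Let $S=\{+,-\}$ and $0<\mu_+<1$.
\begin{itemize}
\item[(i)] If $\pd>\max\{\pi_+,\pi_-\}$, then $p_+(\infty)=(\pd-\pi_-)/(2\pd-\pi_+-\pi_-)$.
\item[(ii)] Otherwise, $p_+(\infty)$ equals $1$, $\mu_+$ or $0$ according as $g(\mu_+)$ is positive, zero or negative.
\end{itemize}
\end{theorem}

\subsection{Proof of the main theorems}

\subsubsection{Proof of Theorem \ref{thm:lln}}

We draw new opinions by applying the inverse distribution function to a uniform mark. Two draws from $\alpha$ and $\alpha'$ with the same mark differ with probability at most $C|\alpha-\alpha'|$.

Let $\|\cdot\|_t$ be the total variation distance between laws restricted to $[0,t]$, and let $\mathcal M\nu$ be the law of the process driven by $\alpha^\nu$. Since $W_t\ge\min\{\rho_0,\kappa\}$, we have $|\alpha^\nu_t-\alpha_t^{\tilde\nu}|\le C\|\nu-\tilde\nu\|_t$ uniformly in $\omega$. Using common clocks and marks, we get $\|\mathcal M\nu-\mathcal M\tilde\nu\|_t\le C\int_0^t\|\nu-\tilde\nu\|_s\,\dd s$. Picard iteration and Gronwall's lemma give existence and uniqueness.

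Let $X_i$ be the process driven by $\alpha^\nu$ that uses the initial opinion, clock and marks of vertex $i$. Let $e^*_{ij}$ use the initial value, clock and marks of $e_{ij}$, with $X_i,X_j$ in place of $x_i,x_j$. The $X_i$ are i.i.d.\ with law $\nu$. Given these paths, the $e^*_{ij}(t)$ are independent with means $W_t(X_i,X_j)$. Let $b_i(t)$ be the indicator that $x_i\ne X_i$ somewhere on $[0,t]$. If $b_i(t)=0$, then at time $t$
\[
\Big|\frac1n\sum_je_{ij}\one_{x_j=a}-\frac1n\sum_je^*_{ij}\one_{X_j=a}\Big|\le\frac1n\sum_jb_j(t).
\]
Given $X_i$, the terms $j\neq i$ of the second sum are i.i.d., and their mean is the numerator of $\alpha^\nu_t(X_i;a)$. So the second average is within $O(n^{-1/2})$ of this numerator in $L^1$. The denominator of $\alpha_t^\nu$ is bounded below. By exchangeability we obtain
\[
\EE b_1(t)\le C\int_0^t\big(\EE b_1(s)+n^{-1/2}\big)\dd s,
\]
and hence $\EE b_1(T)=O(n^{-1/2})$. The same estimates show that the normalised degree of $i$ is within $O(n^{-1/2})$ of $d_t(X_i)$ in $L^1$. This gives the convergence of $\av{f(x,d)}$, and in particular of $p^n(t)$.

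Since $|e_{ij}-e^*_{ij}|\le b_i+b_j$, the graphon convergence at fixed $t$ follows from (A1) in Appendix~\ref{appA}. In a given interval of length $h$, with high probability at most a fraction $Ch$ of the edge clocks and of the vertex clocks ring. Moreover, $W_t$ and $p(t)$ are Lipschitz in $t$. Convergence on finite grids therefore implies uniform convergence.\qed

\subsubsection{Free energy}

For a non-zero vector $A\in[0,\infty)^S$, define
\begin{equation}\label{eq:Psi}
\Psi(A)=\sup_{u\ge0}\Big[\sum_aA_a\log u_a-\tfrac12u\cdot Ku\Big],\qquad\Phi(A)=\sum_aA_a\log A_a-\Psi(A),
\end{equation}
with $0\log0=0$. By Lemma~\ref{lem:scaling}, the supremum is attained at the unique solution $u(A)$ of the equations $u_a(Ku)_a=A_a$, a symmetric version of matrix scaling \cite{Si}. By the same lemma, $u$ and $\Phi$ are smooth up to the boundary, and
\begin{equation}\label{eq:gradPhi}
\partial_a\Phi(A)=1+\log(Ku(A))_a .
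\end{equation}
For configurations with $d\ge\delta/2$, put
\[
H=\av{d\log d}-\Phi(A)=\av{d\log(d/A_x)}+\Psi(A),\qquad F=H-\epsilon_0I .
\]
We call $F$ the \emph{free energy}. The small correction $\epsilon_0I$ makes the dissipation coercive, a device familiar from kinetic theory \cite{Vi}.

\begin{proposition}\label{prop:F}
If $\epsilon_0>0$ is small enough, then
\begin{equation}\label{eq:sandwich}
0\le F+\tfrac12Q(p)\le CI,
\end{equation}
and every good configuration satisfies
\begin{equation}\label{eq:dissipation}
\cD F\le-c\,(I+V).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step I: the size of $H$.} Fix $x$, and regard $H$ as a functional of $d$. It is convex. Indeed, $A$ is linear in $d$, the map $(s,t)\mapsto s\log(s/t)$ is jointly convex, and $\Psi$ is a supremum of affine functions. At $d=k_x$ we have $A_a=p_ak_a$ and $u(A)=p$. So at this point $H=-\frac12Q(p)$, and the first derivative of $H$ vanishes by \eqref{eq:gradPhi}. Taylor's formula gives $H+\frac12Q\le CI$.

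For a lower bound, put $r_a=A_a/(p_ak_a)$ on the support of $p$, and insert $u_a=p_a\sqrt{r_a}$ in \eqref{eq:Psi}. Since $\sqrt{r_ar_b}\le\frac12(r_a+r_b)$, we have $u\cdot Ku\le\sum_ap_ak_ar_a=\av d$. Therefore
\[
H\ge\tfrac12\Big\langle d\log\frac d{k_x}\Big\rangle+\tfrac12\Big\langle d\log\frac d{k_xr_x}\Big\rangle-\tfrac12\av d .
\]
The middle term is non-negative by Jensen's inequality, because $k_xr_x$ is the conditional mean of $d$ given $x$. As $\av{k_x}=Q$ and $d,k_x\le1$, we get
\begin{equation}\label{eq:Hlower}
H+\tfrac12Q\ge\tfrac12\av{d\log(d/k_x)-d+k_x}\ge\tfrac14I .
\end{equation}
This proves \eqref{eq:sandwich} for $\epsilon_0\le\frac14$.

\emph{Step II: the drift of $H$.} The second term of \eqref{eq:D} vanishes for both $\av{d\log d}$ and $A$. Hence $\cD H$ is the derivative of the convex functional $H$ at $d$ in the direction $k_x-d$. By convexity and \eqref{eq:Hlower},
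\[
\cD H\le-\tfrac12Q-H\le-\tfrac14I .
\]

\emph{Step III: the drift of $I$.} The chain rule gives
\[
\cD I=-2I+\beta\aav{\tfrac Wd[(d-k_{x'})^2-(d-k_x)^2]}-2\av{(d-k_x)(K\,\cD p)_x}.
\]
We have $(d-k_{x'})^2\ge\frac12(k_x-k_{x'})^2-(d-k_x)^2$ and $\Var_\nu(k_x)=V$. By \eqref{eq:poincare}, the middle term is at least $\frac14\beta\delta V-2\beta I$. The last term is $O(\sqrt I\sqrt{I+V})$. Thus $\cD I\ge cV-CI$, and \eqref{eq:dissipation} follows for small $\epsilon_0$.
\end{proof}

By Lemma~\ref{lem:loj}, the set $\cC$ is finite. That lemma and \eqref{eq:sandwich} also give a $\gamma\in[1,2)$ such that
\begin{equation}\label{eq:loj}
I+V\ge c\,\dist(F,\cC)^\gamma .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:conv}}

For $t\ge1$, Proposition~\ref{prop:F} shows that $F$ decreases to a limit $F_\infty$ and that $I+V$ is integrable in time. Since $I+V$ is Lipschitz in $t$, it tends to zero. By \eqref{eq:loj}, $F_\infty\in\cC$. If $F$ reaches $F_\infty$ in finite time, then $I+V=0$ from then on, and $p$ stays constant. Otherwise, for large $t$,
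\[
-\frac{\dd}{\dd t}(F-F_\infty)^{1-\gamma/2}\ge\frac{c\,(I+V)}{(F-F_\infty)^{\gamma/2}}\ge c\sqrt{I+V}\ge c\,|p'(t)| .
\]
So the path $p$ has finite length and converges. Since $I+V\to0$, its limit lies in $\cE$ and $\|d_t-r\|\to0$, where $r=Q(p(\infty))$.

Suppose that $\mu$ has full support and $k_a(p(\infty))>r$. Then $p_a(\infty)=0$, so $A_a+\frac r\beta p_a\to0$. But this quantity is positive by \eqref{eq:Dp}, and eventually increasing by \eqref{eq:growth}. This is a contradiction.

Finally, let $\mu\in\cE$. By \eqref{eq:Dp}, opinions outside the support of $\mu$ never appear. Let $r(t)$ solve $r'=Q(\mu)-r$ with $r(0)=\rho_0$. Then $|p'(t)|\le C\|d_t-r(t)\|\le C\int_0^t|p(s)-\mu|\,\dd s$, and Gronwall's lemma gives $p\equiv\mu$.\qed

\subsubsection{Proof of Theorem \ref{thm:phase}}

In case (i) we have $g(0)>0>g(1)$, so the zero of $g$ is the only Nash equilibrium. In case (ii), if $g(\mu_+)=0$ then $\mu\in\cE$. By symmetry, it remains to treat $g(\mu_+)>0$. Since $g$ is affine and we are not in case (i), $g(1)\ge0$. Thus $g>0$ on $[\mu_+,1)$.

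Let $D$ solve $D'=k_-(p(t))-D$ with $D(0)=\rho_0$. Up to the first time at which $g(p_+)\le0$, we have $d_t\ge D$, and hence $p_-\le A_-/D$. By \eqref{eq:DA},
\[
(A_-/D)'=(k_-/D)\,(p_--A_-/D)\le0 .
\]
So $0<p_-\le A_-/D\le\mu_-$ up to that time, which must therefore be infinite. The only equilibrium with $p_+\ge\mu_+$ has $p_+=1$.\qed

\section{The finite system: consensus and coexistence}\label{sec:finite}

\subsection{Preparations}\label{sec:prep3}

Call a pair of opinions $a,b$ \emph{heterophilic} if $K_{ab}>\max\{K_{aa},K_{bb}\}$. For $U\subset S$, let $E_U$ be the space of vectors that are supported on $U$ and have zero sum. Call $K$ \emph{non-degenerate} if every $p^*\in\cE$, with support $U$, satisfies:
\begin{itemize}
\item[(a)] $k_a(p^*)\ne Q(p^*)$ for all $a\notin U$;
\item[(b)] the quadratic form $v\cdot Kv$ is non-degenerate on $E_U$.
\end{itemize}
Lebesgue-almost every $K$ is non-degenerate. Indeed, (b) fails on the zero set of a non-trivial determinant. When (b) holds, $p^*$ is determined by the entries of $K$ on $U\times U$, and failure of (a) is a non-trivial linear condition on the other entries. For two opinions, $K$ is non-degenerate if and only if $\pd\notin\{\pi_+,\pi_-\}$.

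\subsection{Main results: Theorems \ref{thm:main}--\ref{thm:meta}}

\begin{theorem}\label{thm:main}
Let $S$, $K$ and $\beta$ be arbitrary.
\begin{itemize}
\item[(i)] If there is a heterophilic pair, then $\e^{cn}\le T_n\le\e^{Cn}$.
\item[(ii)] If there is none, then $T_n=\e^{o(n)}$.
\item[(iii)] If there is none and $K$ is non-degenerate, then $c\log n\le T_n\le C\log n$.
\end{itemize}
\end{theorem}

For two opinions we also resolve all the degenerate cases.

\begin{theorem}\label{thm:two}
For $S=\{+,-\}$ and every $\beta>0$,
\[
T_n=\begin{cases}
\Theta(\log n),&\pd<\max\{\pi_+,\pi_-\}\text{ and }\pd\ne\min\{\pi_+,\pi_-\},\\
\Theta(\sqrt n),&\pi_+\ne\pi_-\text{ and }\pd\in\{\pi_+,\pi_-\},\\
\Theta(n),&\pd=\pi_+=\pi_-,\\
\e^{\Theta(n)},&\pd>\max\{\pi_+,\pi_-\}.
\end{cases}
\]
\end{theorem}

The last theorem shows that exponentially long coexistence does not require a special initial state.

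\begin{theorem}\label{thm:meta}
Take the standard initial condition, and suppose that $p(\infty)$ is a strict local maximum of $Q$ on the simplex. For every $r>0$ there is a $c>0$ such that
\[
\lim_{n\to\infty}\PP\Big(\sup_{t\le\e^{cn}}|p^n(t)-p(t)|\le r\Big)=1 .
\]
\end{theorem}

\subsection{Examples}

\emph{The nonlinear model.} Let $\pd=[\frac12(\pi_++\pi_-)]^q$. For $q\ge1$ there is no heterophilic pair. If $q=1$ and $\pi_+\neq\pi_-$, then $T_n=\Theta(\log n)$, and in the limit the opinion with the larger connection probability wins from every $\mu_+\in(0,1)$. In the polarising range $\pd<\min\{\pi_+,\pi_-\}$, both opinions survive in the limit for exactly one value of $\mu_+$. Even from that value, the finite system reaches consensus in expected time $O(\log n)$. The simulations in \cite[Section 3.5]{BBHM} use $\pi_+=0.9$, $\pi_-=0.7$, $q=12$ and $\mu_+=\frac12$. Here $g(\frac12)=0.1$, so the polarisation seen there is transient and opinion $+$ wins.

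\emph{The Potts model.} Let $K_{aa}=\pi$, and $K_{ab}=\pi'$ for $a\neq b$. If $\pi'\neq\pi$, then the equilibria are the uniform laws on subsets of $S$, and $K$ is non-degenerate. By Theorems~\ref{thm:main} and~\ref{thm:neutral}, $T_n$ is $\Theta(\log n)$, $\Theta(n)$ or $\e^{\Theta(n)}$ according as $\pi'<\pi$, $\pi'=\pi$ or $\pi'>\pi$. The number of opinions does not affect this trichotomy.

\subsection{Proof of the main theorems}

We write $p$ for $p^n$ when there is no risk of confusion. Let $\cL$ be the generator, let $\Delta f$ be the change of $f$ in a transition, and let $\Gamma f$ be the sum over all transitions of the rate times $(\Delta f)^2$. If $|\lambda\Delta f|\le1$ for all transitions, then
\begin{equation}\label{eq:exp}
\cL\e^{\lambda f}\le\e^{\lambda f}(\lambda\cL f+\lambda^2\Gamma f).
\end{equation}

By Lemma~\ref{lem:good}, bad states are exponentially unlikely after time $1$. We count them as successes, and subtract their probability at the end. Thus we say that a set \emph{can be reached in time $t$ with probability $r$} if, with probability at least $r$, the process hits that set or a bad state by time $t$. By the strong Markov property such statements can be chained: times add and probabilities multiply.

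\subsubsection{Descent}

Put $R=n(I+V)$.

\begin{lemma}\label{lem:gen}
In good states, $|n\Delta F|\le C$, $\;n\cL F\le C-cR$ and $n^2\Gamma F\le C(R+1)$. Consequently, for some $\lambda>0$,
\begin{equation}\label{eq:expF}
\cL\e^{\lambda nF}\le(C-cR)\,\e^{\lambda nF}.
\end{equation}
\end{lemma}

\begin{proof}
Vertex updates have total rate $\beta n$ and change averages by $O(n^{-1})$. Edge updates have total rate at most $n^2$, change two of the $d_i$ by at most $1/n$, and change averages by $O(n^{-2})$. Also $\cL d_i=k_{x_i}-d_i+O(n^{-1})$. By Taylor's formula, $\cL=\cD+O(n^{-1})$ on any fixed observable. With \eqref{eq:dissipation}, this gives the first two bounds.

Edge updates contribute $O(1)$ to $n^2\Gamma F$. Vertex $i$ copies $j$ at rate $\beta e_{ij}/(nd_i)\le\beta/(\delta n)$. Since $u$ is Lipschitz, $|Ku(A)-k|\le C\sqrt I$. By \eqref{eq:gradPhi}, this update therefore satisfies
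\[
|n\Delta H|\le C\big(|k_{x_i}-k_{x_j}|+\sqrt I+n^{-1}\big).
\]
The same bound holds for $|n\Delta I|$, directly from the definition of $I$. Squaring and summing over $i,j$ gives the third bound. Then \eqref{eq:expF} follows from \eqref{eq:exp}.
\end{proof}

Fix a large constant $M$. A \emph{rest state} is a good state with $R<M$. Put $t_n=\int_0^1(n^{-1}+u^\gamma)^{-1}\dd u$. Then $t_n=O(\sqrt n)$. For non-degenerate $K$ we take $\gamma=1$ (Lemma~\ref{lem:loj}), so that $t_n=O(\log n)$.

\begin{lemma}\label{lem:descent}
From any good state, a rest state with $F\le F(0)+C/n$ can be reached in time $Ct_n$ with probability $\frac12$.
\end{lemma}

\begin{proof}
Stop at the first rest state or bad state. Define $\psi$ by $1/\psi'(u)=M/n+\min\{1,\dist(u,\cC)\}^\gamma$. Since $1/\psi'$ is $2$-Lipschitz and at least $M/n$, we have $|\psi'(u+s)-\psi'(u)|\le2|s|\psi'(u)n/M$. Before stopping, Lemma~\ref{lem:gen} and \eqref{eq:loj} give, for large $M$,
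\[
\cL\psi(F)\le\psi'(F)\Big(\cL F+\frac nM\Gamma F\Big)\le-c\,\psi'(F)\frac Rn\le-c .
\]
The oscillation of $\psi$ over the range of $F$ is $O(t_n)$, so the stopping time has mean $O(t_n)$. By \eqref{eq:expF}, the stopped process $\e^{\lambda nF}$ is a supermartingale. Two applications of Markov's inequality finish the proof.
\end{proof}

\subsubsection{Extinction and escape}

\begin{lemma}\label{lem:ext}
Let $U\subset S$, and let $N$ be the number of vertices with opinion outside $U$. From a good state with $N=N_0<n$, the set $\{N=0\}$ can be reached in time $CN_0$ with probability $\e^{-CN_0}$. The same holds conditionally on all edge clocks and marks.
\end{lemma}

\begin{proof}
Suppose that $0<N<n$, and let $b$ be the number of edges between the two groups. Pick one vertex in each group. Each of their common neighbours gives a different crossing edge, so $b\ge\delta n$. The variable $N$ decreases at rate at least $\beta b/n$ and increases at rate at most $\beta b/(\delta n)$. With $\Lambda=2+1/\delta$, it follows that $\e^{-\beta\delta t}\Lambda^{-N(t)}$ is a submartingale until $N\in\{0,n\}$ or the state is bad. Hence the probability of success by time $t$ is at least $\Lambda^{-N_0}-\Lambda^{-n}-\e^{-\beta\delta t}$. For $t=CN_0$ this is at least $\frac12\Lambda^{-N_0}$. Only the rates of vertex updates were used, and the conditioning does not change them.
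\end{proof}

For a constant $r\in[\kappa,1]$, \eqref{eq:D} gives
\begin{equation}\label{eq:LJ}
\cL\|d-r\|^2\le-\|d-r\|^2+\|k_x-r\|^2+C/n .
\end{equation}
Given $p^*\in\cE$ with support $U$, write
\[
k^*=Q(p^*),\qquad p(U^c)=\sum_{a\notin U}p_a,\qquad J=\|d-k^*\|^2+p(U^c).
\]
Since $k_a(p^*)=k^*$ on $U$,
\begin{equation}\label{eq:J}
\|k_x-k^*\|^2\le C|p-p^*|^2+p(U^c),\qquad J\le C\big(I+|p-p^*|^2+p(U^c)\big).
\end{equation}

\begin{lemma}\label{lem:escape}
Let $p^*\in\cE$ have support $U$, and suppose that $v\cdot Kv>0$ for some $v\in E_U$. There are $\epsilon_1,c,C>0$, depending on $p^*$, such that the following holds for $n^{-1/2}\le\epsilon\le\epsilon_1$. From any good state with $|p-p^*|^2+J\le c\epsilon^2$, the set $\{F\le-\frac12k^*-c\epsilon^2\}$ can be reached in time $1$ with probability $\e^{-Cn\epsilon^2}$.
\end{lemma}

\begin{proof}
\emph{Step I: the target.} Put $z=v+\diag(p^*)Kv/k^*$. Since $p^*\cdot Kv=k^*\sum_av_a=0$, we have $z\in E_U$. Also
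\[
z\cdot Kv=v\cdot Kv+\frac1{k^*}\sum_ap^*_a(Kv)_a^2>0 .
\]
Scale $v$ so that $|z|=1$. Let $A^*=k^*p^*$, so that $u(A^*)=p^*$. Differentiating $u_a(Ku)_a=A_a$ shows that the derivative of $u$ at $A^*$ in the direction $k^*z$ is $v$. By \eqref{eq:gradPhi}, the second derivative of $\Phi$ in this direction is $z\cdot Kv$.

Put $w=p-p^*-\epsilon z$, let $\theta\in(0,1)$, and suppose that
\begin{equation}\label{eq:target}
|w|\le\theta\epsilon,\qquad J\le2\theta^2\epsilon^2 .
\end{equation}
Then $A=A^*+\epsilon k^*z+O(\theta\epsilon)$. Expand $\av{d\log d}$ around $d=k^*$, and $\Phi$ around $A^*$. The constant terms contribute $-\frac12k^*$ to $H$. The linear terms cancel up to $O(J)$, because $\partial_a\Phi(A^*)=1+\log k^*$ on $U$ and $A_a\le J$ off $U$. Therefore
\[
F\le H=-\tfrac12k^*-\tfrac12\epsilon^2\,z\cdot Kv+O(\theta\epsilon^2+\epsilon^3).
\]
Fix $\theta$ so small that \eqref{eq:target} implies $F\le-\frac12k^*-c\epsilon^2$ for small $\epsilon$. From now on constants may depend on $\theta$.

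\emph{Step II: reaching the target.} Put $Y=|w|^2+J/\theta^2$. If the constant in the hypothesis is small, then $Y(0)\le\frac32\epsilon^2$. Stop when $|w|\le\theta\epsilon$, when $Y\ge2\epsilon^2$, when the state is bad, or at time $1$, whichever comes first. Before stopping, $J\le2\epsilon^2$ and $|p-p^*|\le3\epsilon$. By \eqref{eq:Dp}, \eqref{eq:LJ} and \eqref{eq:J}, we then have $\cL Y\le C(\epsilon^2+n^{-1})\le C\epsilon^2$.

A change of opinion from $a\in U$ to $b\in U$ leaves $J$ unchanged. It has $n\Delta Y=2(w_b-w_a)+2/n$, which is at most $6\epsilon$ in absolute value. By \eqref{eq:poincare}, these transitions contribute at least $\beta n(\delta\Var_\nu(w_x)-C\epsilon^4)$ to $n^2\Gamma Y$. The vector $w$ has zero sum and length at least $\theta\epsilon$, and its entries off $U$ are $O(\epsilon^2)$. Since $p$ is bounded below on $U$, it follows that $\Var_\nu(w_x)\ge c\epsilon^2$. So for small $\epsilon_1$ the contribution is at least $cn\epsilon^2$.

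We use $\e^{-s}\ge1-s+\frac14s^2$, valid for $|s|\le1$, for these transitions, and $\e^{-s}\ge1-s$ for all others. If $6\Lambda\epsilon\le1$, this gives
\[
\cL\e^{-\Lambda nY}\ge(c\Lambda^2-C\Lambda)\,n\epsilon^2\,\e^{-\Lambda nY}.
\]
Choose $\Lambda\ge2$ with $c\Lambda^2-C\Lambda\ge2\Lambda$, and then $\epsilon_1\le1/(6\Lambda)$. The stopped process $\exp(-\Lambda nY-2\Lambda n\epsilon^2t)$ is a submartingale bounded by $1$. If it stops with $Y\ge2\epsilon^2$ or at time $1$, then its final value is at most $\e^{-2\Lambda n\epsilon^2}$. In every other case the final state is bad or satisfies \eqref{eq:target}. Those other cases therefore have probability at least
\[
\e^{-\frac32\Lambda n\epsilon^2}-\e^{-2\Lambda n\epsilon^2}\ge\e^{-2\Lambda n\epsilon^2}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:meta}}

Put $F_\infty=-\frac12Q(p(\infty))$. We may assume that $r$ is small. Choose $\eta>0$ such that $(F_\infty,F_\infty+3\eta]$ contains no level, and $-\frac12Q\ge F_\infty+2\eta$ on the shell $\{r/4\le|p-p(\infty)|\le r/2\}$. Choose $t_0\ge1$ such that the limit satisfies $F<F_\infty+\eta$ and $|p(t)-p(\infty)|<r/4$ for all $t\ge t_0$. Theorem~\ref{thm:lln} covers $[0,t_0]$. It also shows that, with high probability, the finite system satisfies both inequalities at time $t_0$.

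After time $t_0$, stop when $F\ge F_\infty+2\eta$ or the state is bad. If $F\in[F_\infty+\eta,F_\infty+2\eta]$, then $R\ge cn$ by \eqref{eq:loj}. Hence \eqref{eq:expF} gives $\cL\e^{\lambda nF}\le C\e^{\lambda n(F_\infty+\eta)}$ before stopping. The probability of stopping with $F\ge F_\infty+2\eta$ within time $t$ is therefore at most $(1+Ct)\e^{-\lambda\eta n}$. By Lemma~\ref{lem:good}, with high probability we do not stop at all before time $\e^{cn}$. By \eqref{eq:sandwich}, $p^n$ cannot enter the shell before stopping, and its jumps are too small to cross it.\qed

\subsubsection{Proof of Theorem \ref{thm:main}}

\emph{Part (i).} Restrict the model to a heterophilic pair, and use the standard initial condition with $\mu$ uniform. On this pair $Q$ is strictly concave, and its maximiser is the interior point in Theorem~\ref{thm:phase}(i). Theorem~\ref{thm:meta} gives $T_n\ge\e^{cn}$.

For the upper bound, condition on edge clocks and marks in the event of Lemma~\ref{lem:good}. Apply Lemma~\ref{lem:ext} at time $1$, with $U$ a single opinion that is present. This gives $\PP(\tau_n\le Cn)\ge\e^{-Cn}$ from every state. By the Markov property, $T_n\le\e^{Cn}$.

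\medskip\noindent\emph{Reduction for (ii) and (iii).} In rest states, $\dist(p,\cE)$ and $\dist(F,\cC)$ tend to zero uniformly as $n\to\infty$. The \emph{level} of a rest state is the point of $\cC$ nearest to $F$. Consider the following statement.
\begin{itemize}
\item[$(\ast)$] From every rest state, consensus or a rest state of lower level can be reached in time $s_n\le Cn$ with probability $r_n$.
\end{itemize}
Start from any state, wait one unit of time, apply Lemma~\ref{lem:descent}, and then apply $(\ast)$ at most $|\cC|$ times. With $c_0$ as in Lemma~\ref{lem:good}, this shows that $\PP(\tau_n\le C(t_n+s_n))\ge\frac12r_n^{|\cC|}-\e^{-c_0n}$. Hence $(\ast)$ implies
\begin{equation}\label{eq:master}
T_n\le C(t_n+s_n)\,r_n^{-|\cC|},\qquad\text{provided that }r_n^{|\cC|}\ge4\e^{-c_0n}.
\end{equation}

Now assume that there is no heterophilic pair. Let $p^*\in\cE$ have support $U$, and let $a\in U$ maximise $K_{aa}$. Then $K_{aa}$ is the largest entry of $K$ on $U\times U$. The vector $v=\one_{\{a\}}-p^*\in E_U$ satisfies $v\cdot Kv=K_{aa}-Q(p^*)$. Since $Q(p^*)$ is an average of these entries with positive weights, \emph{either Lemma~\ref{lem:escape} applies at $p^*$, or $K$ is constant on $U\times U$}.

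\medskip\noindent\emph{Part (iii).} By Lemma~\ref{lem:loj} and \eqref{eq:J}, every rest state satisfies $|p-p^*|^2+J\le C/n$ for one of finitely many equilibria $p^*$. If $K$ is constant on $U\times U$, then $|U|=1$ by non-degeneracy. In that case only $O(1)$ vertices dissent, and Lemma~\ref{lem:ext} gives consensus in time $C$ with probability $c$.

Otherwise, apply Lemma~\ref{lem:escape} with $\epsilon=L/\sqrt n$, followed by Lemma~\ref{lem:descent}. We reach a rest state with $F\le-\frac12k^*-(cL^2-C)/n$. By \eqref{eq:loj} with $\gamma=1$, in every rest state $F$ is within $C/n$ of the level. For a large constant $L$, the new level is therefore below $-\frac12k^*$. So $(\ast)$ holds with $s_n=C\log n$ and $r_n=c$, and \eqref{eq:master} gives $T_n\le C\log n$.

For the lower bound, split the vertices evenly between two opinions. With high probability, each group contains a vertex whose clock has not rung by time $(\log n)/(2\beta)$.

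\medskip\noindent\emph{Part (ii).} Fix a small $\eta>0$, and let $p^*\in\cE$. Rest states with $p$ in a small neighbourhood of $p^*$ have level $-\frac12k^*$.

If Lemma~\ref{lem:escape} applies, fix $\epsilon\le\epsilon_1$ with $C\epsilon^2\le\eta$. By \eqref{eq:J}, its hypothesis holds in all rest states with $p$ close enough to $p^*$. Together with Lemma~\ref{lem:descent}, it leads to a rest state of lower level with probability $\frac12\e^{-\eta n}$.

If $K$ is constant on $U\times U$, take the neighbourhood so small that Lemma~\ref{lem:ext} removes all opinions outside $U$ with probability $\e^{-\eta n}$. By Theorem~\ref{thm:neutral}, consensus then follows in time $Cn$ with probability $\frac12$.

Finitely many such neighbourhoods cover the compact set $\cE$. Hence $(\ast)$ holds with $s_n=Cn$ and $r_n=\frac12\e^{-\eta n}$. Since $\eta$ is arbitrary, \eqref{eq:master} gives $T_n=\e^{o(n)}$.\qed

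\subsubsection{Proof of Theorem \ref{thm:two}}

Theorems~\ref{thm:main} and~\ref{thm:neutral} cover all cases except the second. By symmetry, let $\pd=\pi_+=\pi$ and $\pi_-=\pi+\sigma$ with $\sigma\ne0$. Write $q=p_-$ and $N=nq$. Then
\[
k_+=\pi,\qquad k_-=\pi+\sigma q,\qquad Q=\pi+\sigma q^2,\qquad V=\sigma^2q^3(1-q).
\]
For the upper bound, by \eqref{eq:master} it suffices to prove $(\ast)$ with $s_n=C\sqrt n$ and $r_n=c$. A rest state has either $1-q\le C/n$, in which case Lemma~\ref{lem:ext} applies, or $q\le C_0n^{-1/3}$. Start from a rest state of the second kind, and put
\[
Z=n\big(A_-+\tfrac\pi\beta q\big)\asymp N,\qquad s=Z/\sqrt n,\qquad Y=n^2\|d-\pi\|^2 .
\]
Choose $z_n=C_1n^{2/3}$ with $C_1$ so large that $Z(0)\le z_n/2$, and that $Z\ge z_n$ forces $q\ge2C_0n^{-1/3}$. Stop when $Z\ge z_n$ or the state is bad.

\emph{Step I: the degrees.} Up to this stopping time, $\|k_x-\pi\|^2=\sigma^2q^3\le C/n$. Hence $Y(0)\le Cn$, and $\cL Y\le-Y+Cn$ by \eqref{eq:LJ}. Vertex updates do not change $Y$. A change of the edge $ij$ has $\Delta Y=\pm2(d_i+d_j-2\pi)+2/n$, so $\Gamma Y\le C(Y+1)$. By \eqref{eq:exp}, for small $\lambda$ and large $C_2$ we have $\cL\e^{\lambda Y}\le Cn\,\e^{\lambda C_2n}$. Thus $Y$ exceeds $(C_2+1)n$ before time $n$ with probability at most $Cn^2\e^{-\lambda n}$. We also stop if this happens.

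Before stopping, $\|d-\pi\|=O(n^{-1/2})$. Moreover $\cL Z=\cD Z+O(q)$, the error coming from the absence of loops. So \eqref{eq:growth} gives the first of the estimates
\begin{equation}\label{eq:s}
\sqrt n\,\cL s=\sigma N^2/n+O(s),\qquad\sqrt n\,\Gamma s\asymp s,\qquad|\Delta s|\le Cn^{-1/2},
\end{equation}
where $N^2/n\asymp s^2$. For the other two, note that opinions change at total rate $\asymp N$, because $N=o(n)$ and all degrees are at least $\delta n$. Each such change has $|\Delta Z|\asymp1$. Edge updates add only $O(N/n)$ to $\Gamma Z$.

\emph{Step II: large $s$.} For $s\ge1$, \eqref{eq:s} gives $\sqrt n\,\cL(1/s)=-\sigma N^2/(ns^2)+O(1/s)$. Above a large constant $s_0$, this has a fixed sign and is bounded away from zero. So the exit time from $\{s>s_0,\,Z<z_n\}$ has mean $O(\sqrt n)$.

If $\sigma<0$, then $Z$ is a supermartingale in this region, and the exit is through $\{Z\ge z_n\}$ with probability at most $\frac12$. If $\sigma>0$, then at such an exit $I\le C/n$, and \eqref{eq:sandwich} gives $F\le-\frac\pi2-2\sigma C_0^2n^{-2/3}+C/n$. Rest states of the second kind have $F\ge-\frac\pi2-\frac12\sigma C_0^2n^{-2/3}$. Lemma~\ref{lem:descent} then leads to a rest state of the first kind, which has lower level. In both cases it remains to treat $s\le s_0$.

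\emph{Step III: small $s$.} Let $f(s)=\int_0^su^{-1/2}\e^{-\Lambda u}\dd u$. Then $f''=-(\frac1{2s}+\Lambda)f'$, and $|f''|$ is decreasing. If $N\ge1$, then $s\ge cn^{-1/2}$, so $|f''(s+Cn^{-1/2})|\ge c|f''(s)|$ for large $n$, with $c$ independent of $\Lambda$. For $0<s\le2s_0$, Taylor's formula and \eqref{eq:s} give
\[
\sqrt n\,\cL f(s)\le f'(s)\big[Cs-c(\tfrac12+\Lambda s)\big],
\]
which is at most a negative constant when $\Lambda$ is large. Starting from $s\le s_0$, the exit time from $(0,2s_0)$ therefore has mean $O(\sqrt n)$. The exit is at the top with probability at most $f(s_0)/f(2s_0)<1$, and an exit at $0$ is consensus. This proves $(\ast)$.

\emph{Step IV: the lower bound.} Start with $N=\lceil\sqrt n\rceil$ and an Erd\H os--R\'enyi graph of density $\pi$. Then $s(0)\asymp1$, and $Y(0)\le4n$ with probability at least $\frac34$. By Lemma~\ref{lem:good}, Step I applies. While $s\in[\frac12s(0),2s(0)]$, \eqref{eq:s} gives $|\cL s|+\Gamma s\le Cn^{-1/2}$. By Doob's inequality, $s$ stays in this interval up to time $c\sqrt n$ with probability at least $\frac12$.\qed

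\section{The neutral model: diffusion and Beta-distributions}\label{sec:neutral}

In this section $K_{ab}=\pi$ for all $a,b$, so the graph evolves independently of the opinions.

\subsection{Preparations}

For two opinions we follow \cite{BBHM} and record the past of vertex $i$ by
\[
y_i(t)=\e^{-t}y_i(0)+\int_0^t\e^{-(t-s)}\one_{x_i(s)=+}\,\dd s,
\]
where $y_i(0)\in[0,1]$ is arbitrary. Let $\xi_n(t)$ be the empirical measure of the pairs $(x_i(t),y_i(t))$. For $b\in(0,1)$, let $\xi^b$ be the law of $(x,y)$ when $y\sim{\rm Beta}(\beta b,\beta(1-b))$ and $\PP(x=+\mid y)=y$. Extend this family continuously to $b\in\{0,1\}$. It is the curve of fixed points found in \cite[Theorem 3.3(i)]{BBHM}. Let $B$ be the Fisher--Wright diffusion with generator $\beta b(1-b)\partial_b^2$, started from $\mu_+$.

\subsection{Main results: Theorems \ref{thm:diffusion}--\ref{thm:neutral}}

The following theorem proves the conjecture in \cite[Remark 3.5]{BBHM}. All points of the curve have the same graphon, so the diffusion is visible only in the opinions and the types.

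\begin{theorem}\label{thm:diffusion}
Take $S=\{+,-\}$ and the standard initial condition. Then $(p^n_+(nt))_{t\ge0}\Rightarrow B$. For $0<t_0<T<\infty$,
\[
\big(\xi_n(nt),h^{G_n(nt)}\big)_{t\in[t_0,T]}\Rightarrow\big(\xi^{B(t)},\pi\big)_{t\in[t_0,T]}
\]
in Skorokhod space, with the weak topology on measures and the cut distance on graphons.
\end{theorem}

\begin{theorem}\label{thm:neutral}
For any number of opinions, $T_n=\Theta(n)$.
\end{theorem}

\subsection{Proof of the main theorems}

\subsubsection{A martingale}

For the standard initial condition, put $t_*=0$ and $\rho(t)=\pi+(\rho_0-\pi)\e^{-t}$. For a deterministic initial state, put $t_*=\log n$ and $\rho(t)=\pi$. At each time $t\ge t_*$, the edges are independent with means $\rho(t)+O(1/n)$. Apply Hoeffding's inequality on a time grid of mesh $n^{-1/2}$. The number of edge clock rings at a vertex between two grid points is Poisson with mean at most $\sqrt n$. A union bound shows that, with high probability, for all $t\in[t_*,n^2]$ every degree is $\rho(t)n+O(n^{3/4})$ and every two vertices have $\rho(t)^2n+O(n^{3/4})$ common neighbours. We condition on a graph process with this property. All estimates below are uniform in its choice.

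Let $P_t$ be the transition matrix of simple random walk on $G_n(t)$, and let $\Pi$ be the matrix with all entries $1/n$. The matrix $(P_t-\Pi)(P_t-\Pi)^\top=P_tP_t^\top-\Pi$ has entries $O(n^{-1})$ on the diagonal and $O(n^{-5/4})$ off it. Hence
\begin{equation}\label{eq:op}
\|P_t-\Pi\|_{\rm op}=O(n^{-1/8}).
\end{equation}
Solve $w'=\beta(w-P_t^\top w)$ backwards from $w(n^2)=1$. Then $w\ge0$, $\av w=1$, and $w(t)$ is a weighted average of $1$ and the vectors $P_s^\top w(s)$, $s\ge t$. The entries of $P_s$ are $O(1/n)$, so $w\le C$. Since $P_s^\top w-1=(P_s-\Pi)^\top w$, \eqref{eq:op} gives $\|w-1\|=O(n^{-1/8})$. Finally, $(P_s^\top w)_j\ge d_j-\|w-1\|$, so $w\ge c$.

Fix an opinion $a$, and put $\chi=\one_{x=a}$, $p=p_a$ and $m(t)=\av{w(t)\chi(t)}$. The drift of $m$ is $\av{w'\chi}+\beta\av{w(P\chi-\chi)}=0$, so $m$ is a martingale. It has jumps $O(1/n)$, and
\[
|m-p|=O(n^{-1/8}),\qquad m(1-m)\asymp p(1-p).
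\]
By \eqref{eq:op}, its predictable quadratic variation grows at rate
\begin{equation}\label{eq:qv}
\frac\beta n\av{w^2(\chi+P\chi-2\chi P\chi)}=\frac{2\beta}n\big[m(1-m)+O(n^{-1/8})\big].
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:diffusion}}

Take $a=+$. The first claim follows from \eqref{eq:qv} and (A3) in Appendix~\ref{appA}. The graphon converges to $\pi$ by \eqref{eq:op} and the degree estimate, since the operator norm dominates the cut norm.

For the types, put $a_l=\av{y^l}$ and $b_l=\av{y^l\chi}$, so that $b_0=p$. By \eqref{eq:op}, for $l\ge1$,
\[
\dd a_l=l(b_{l-1}-a_l)\,\dd t,\qquad
\dd b_l=\big[lb_{l-1}+\beta pa_l-(l+\beta)b_l+O(n^{-1/8})\big]\dd t+\dd N_l,
\]
and $\dd p=O(n^{-1/8})\,\dd t+\dd N_0$. Here the $N_l$ are martingales with jumps $O(1/n)$ at total rate $O(n)$. By Bernstein's inequality for martingales and a union bound, with high probability each $N_l$ oscillates by at most $n^{-1/3}$ on every interval of length $\log n$ in $[0,nT]$. In particular, $p$ is constant up to $o(1)$ on each such interval.

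Apply variation of constants on $[t-\log n,t]$, and use induction on $l$. For every $t_0>0$ we get, in probability and uniformly in $t\in[nt_0,nT]$,
\[
a_l=\prod_{j=0}^{l-1}\frac{\beta p+j}{\beta+j}+o(1),\qquad b_l=\prod_{j=0}^{l}\frac{\beta p+j}{\beta+j}+o(1).
\]
These products are the corresponding moments of $\xi^p$. Hence the distance between $\xi_n(nt)$ and $\xi^{p(nt)}$ tends to zero uniformly on $[t_0,T]$. The continuous mapping theorem completes the proof.\qed

\subsubsection{Proof of Theorem \ref{thm:neutral}}

The lower bound follows from Theorem~\ref{thm:diffusion} with $\mu_+=\frac12$. For the upper bound, start from any state. The left side of \eqref{eq:qv} is at least $\frac cn\aav{W(\chi-\chi')^2}$, which is at least $\frac cnm(1-m)$ by \eqref{eq:poincare}. While $0<p<1$, the jumps of $m$ are at most $Cm(1-m)$. By Taylor's formula, the bounded function $-m\log m-(1-m)\log(1-m)$ then has drift at most $-c/n$. So the time until opinion $a$ is fixed or lost, truncated at $n^2$, has mean $O(n)$. Summing over $a$ gives $\PP(\tau_n\le Cn)\ge\frac12$ from every state, and hence $T_n\le Cn$.\qed

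\section{Conclusions}\label{sec:concl}

Whether opinions can coexist for an exponential time is decided by comparing entries of $K$, and does not depend on $\beta$. Three questions are not settled here.
\begin{itemize}
\item For three or more opinions and a degenerate, non-constant $K$ without a heterophilic pair, we prove only $T_n=\e^{o(n)}$. We expect $T_n=O(n)$.
\item Our constants are not uniform as $\min K_{ab}\downarrow0$. The case where disagreeing edges have probability zero, or a probability that vanishes with $n$, is not covered.
\item In the third model of \cite{BBHM}, an edge is a function of several hidden layers, and the degrees do not obey \eqref{eq:D}. Our results do not address \cite[Conjecture 4.4]{BBHM}.
\end{itemize}

\appendix

\section{Preliminaries: graphons and quoted results}\label{appA}

A graphon is a symmetric measurable function $h\colon[0,1]^2\to[0,1]$. A kernel on a standard probability space is identified with its pull-back under a measure-preserving map from $[0,1]$. The empirical graphon of $G$ is $h^G(u,v)=e_{\lceil nu\rceil\lceil nv\rceil}$. The cut distance is $\sup_{B,B'}|\int_{B\times B'}(h-h')|$, and $\delta_\square$ is its infimum over measure-preserving relabellings. Besides standard concentration and martingale inequalities, we use the following results.
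\begin{itemize}
\item[(A1)] \cite{LS} Let $X_i$ be i.i.d.\ with law $\nu$, and join $i,j\in[n]$ independently with probability $W(X_i,X_j)$. The empirical graphon converges to $W$ in $\delta_\square$, in probability.
\item[(A2)] \cite{Lo} If $f$ is real analytic near $s^*$, then there are $c>0$ and $\gamma\in[1,2)$ such that $|\nabla f|^2\ge c|f-f(s^*)|^\gamma$ near $s^*$.
\item[(A3)] \cite[Theorem 7.4.1]{EK}, applied to the Fisher--Wright diffusion. Let $m_n$ be $[0,1]$-valued martingales whose jumps tend to zero uniformly, with $m_n(0)\to\mu_+$ in probability. Suppose that the predictable quadratic variation of $m_n$ differs from $\int_0^t2\beta m_n(1-m_n)\,\dd s$ by $o(1)$, locally uniformly in $t$. Then $m_n\Rightarrow B$.
\end{itemize}

\section{Additional lemmas for Sections \ref{sec:limit} and \ref{sec:finite}}\label{appB}

\begin{lemma}\label{lem:good}
There are $c_0>0$ and an event of probability at least $1-\e^{-c_0n}$, determined by the edge clocks and marks, on which the state is good throughout $[1,\e^{c_0n}]$ for every initial state. If $G_n(0)$ is Erd\H os--R\'enyi with density at least $\kappa$, then with high probability the state is also good throughout $[0,1]$.
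\end{lemma}

\begin{proof}
For an integer $l\ge1$, call a pair \emph{safe} if its clock rings in $(l-1,l]$, the last such ring has mark at most $\kappa$, and the clock does not ring in $(l,l+1]$. Safe pairs are active throughout $[l,l+1]$. Pairs are safe independently, with probability $\kappa(1-\e^{-1})\e^{-1}\ge\kappa/5$. By Hoeffding's inequality, two given vertices have fewer than $\delta n$ common safe neighbours with probability at most $\e^{-cn}$. Take a union bound over the two vertices and over $l\le\e^{c_0n}$. For $[0,1]$, use the initial edges whose clocks do not ring.
\end{proof}

\begin{lemma}\label{lem:scaling}
The map $\mathcal T(u)=(u_a(Ku)_a)_{a\in S}$ is a bijection of $[0,\infty)^S\setminus\{0\}$. Its inverse $u(A)$ attains the supremum in \eqref{eq:Psi}. Both $u$ and $\Phi$ are smooth up to the boundary, and \eqref{eq:gradPhi} holds.
\end{lemma}

\begin{proof}
Let $A$ have support $U$. Any maximiser in \eqref{eq:Psi}, and any solution of $\mathcal T(u)=A$, has support $U$. In the variables $\log u_a$, $a\in U$, the objective is strictly concave and tends to $-\infty$ at infinity. So it has a unique critical point, which is the unique solution of $\mathcal T(u)=A$. Since $|\mathcal T(u)|\asymp|u|^2$, the inverse is continuous.

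The Jacobian of $\mathcal T$ is $\diag(Ku)+\diag(u)K$. Its rows outside $U$ contain only a positive diagonal entry. In its $U\times U$ block, column $a$ has diagonal entry $(Ku)_a+u_aK_{aa}$ and off-diagonal sum $(Ku)_a-u_aK_{aa}$. This block is strictly diagonally dominant, so the Jacobian is invertible. By the inverse function theorem, $u$ extends smoothly to a neighbourhood of each point. So does
\[
\Phi(A)=\sum_aA_a\big[\log(Ku(A))_a+\tfrac12\big].
\]
In the interior, $\partial_a\Psi=\log u_a$, which gives \eqref{eq:gradPhi}. The formula extends to the boundary by continuity.
\end{proof}

\begin{lemma}\label{lem:loj}
The set $\cC$ is finite, and $V(p)\ge c\dist(-\frac12Q(p),\cC)^\gamma$ on the simplex for some $\gamma\in[1,2)$. If $K$ is non-degenerate, then $\cE$ is finite, we may take $\gamma=1$, and near each $p^*\in\cE$ with support $U$,
\begin{equation}\label{eq:morse}
V(p)\ge c\big(|p-p^*|^2+p(U^c)\big).
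\end{equation}
\end{lemma}

\begin{proof}
Two equilibria $p,p'$ with the same support satisfy $Q(p)=p'\cdot Kp=Q(p')$, so $\cC$ is finite. Substitute $p_a=s_a^2$. Then $Q$ is an analytic function on the unit sphere, and its spherical gradient $(4s_a(k_a-Q))_a$ has squared length $16V$. The first inequality follows from (A2) and compactness.

Let $K$ be non-degenerate, and let $p$ be near $p^*$. Condition (a) of Section~\ref{sec:prep3} gives $V\ge c\,p(U^c)$. Write $p-p^*=v+O(p(U^c))$ with $v\in E_U$. By (b), the restriction of $Kv$ to $U$ is at distance at least $c|v|$ from the constant vectors. Hence $V\ge c|v|^2-Cp(U^c)^2$. These two bounds give \eqref{eq:morse}. In particular, the compact set $\cE$ is discrete, and so finite. Finally,
\[
Q(p)-Q(p^*)=2\sum_{a\notin U}p_a\big(k_a(p^*)-Q(p^*)\big)+(p-p^*)\cdot K(p-p^*)=O(V(p)),
\]
which gives $\gamma=1$.
\end{proof}

\end{document}
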